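\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\mfr{\mathfrak m}
\def\gr{\operatorname{gr}}
\def\rad{\operatorname{rad}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\coker{\operatorname{coker}}
\def\r{\rightarrow}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\keywords{Homologically homogeneous rings, filtrations, crepant resolutions}
\subjclass{Primary 16E65, 16W70, 14A22}
\title{Non-commutative crepant resolutions without graded degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a negative answer to a question of Van den Bergh by exhibiting
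terminal threefold singularities with a non-commutative crepant
resolution that has no filtration with homologically homogeneous
associated graded ring. Three is the smallest dimension in which this
can happen.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $A$ be a homologically homogeneous algebra \cite{BH} over a complete
local ring. Such algebras are non-commutative counterparts of regular
local rings. The main examples are the non-commutative crepant
resolutions of \cite{VdB}.

A regular local ring has a polynomial ring as associated graded ring,
and it is natural to look for a similar statement about $A$. In
dimension at most two $A$ is even the completion of a graded algebra
\cite{RVdB}. In dimension three this fails \cite[Example 3.4]{VdB},
which led Van den Bergh to ask the following.
\begin{question}[{\cite[Question 3.5]{VdB}}]
\label{question}
Does $A$ always have a separated filtration $A=A_0\supset
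A_1\supset\cdots$, with $A_1=\rad A$, for which $\gr A$ is again
homologically homogeneous?
\end{question}
The intended application was the rationality of the singularities of
the center of $A$. That was later proved by other means \cite{SVdB}.
The question itself asks whether the local theory can be reduced to the
graded one, and there is some reason to hope so: every log terminal
singularity degenerates to a log terminal cone, even in a canonical
way \cite{XZ}. We show that the answer is nevertheless negative.
\begin{theorem}
\label{main}
For each of the types $E_6$, $E_7$, $E_8$ there is a complete local
three-dimensional terminal Gorenstein ring $R$, with a hyperplane
section of that type, and a non-commutative crepant resolution $A$ of
$R$ with the following property. There is no separated filtration
$A=A_0\supset A_1=\rad A\supset A_2\supset\cdots$ such that $\gr A$ is
homologically homogeneous.
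\end{theorem}
If one does not insist on an isolated singularity then there is a
counterexample which is easy to write down.
\begin{example}
\label{simple}
Take the quiver with vertices $0,1$, arrows $a:0\r 1$ and $b:1\r 0$,
and two loops $x,y$ at $1$. The completed Jacobi algebra of
\[
W=\tfrac13x^3-axb+\tfrac14y^4+\tfrac14(x+y)^4
\]
is a non-commutative crepant resolution for which Question
\ref{question} has a negative answer.
\end{example}
The proof has three steps.
\begin{enumerate}
\item If $\gr A$ is homologically homogeneous then the degrees of its
  generators and relations give a matrix with a non-negative null
  vector (see \S\ref{numerical}).
\item For algebras as in Example \ref{simple} the terms $x^3$, $y^4$,
  $axb$ force inequalities among these degrees which rule out such a
  vector (see \S\ref{obstruction}).
\item Algebras of this form exist (see \S\ref{examples}).
\end{enumerate}
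The main difficulty is that $\gr A$ may need many more generators than
$A$, so that it need not be defined by the leading part of $W$. The
extra generators do weaken the inequalities in (2). We show that this
loss is always outweighed by their contribution to the matrix in (1).

Several ingredients are known. Matrix Hilbert series of graded
Calabi-Yau algebras are studied in \cite{Bocklandt,RR}. In the graded
case the condition in (1) is known to physicists as the vanishing of
the beta functions \cite{LS}, and the potential $x^3+y^4$ occurs in
that setting in \cite{IW}. The algebras in \S\ref{examples} are
one-parameter slices of Karmazyn's universal flopping algebras
\cite{Karmazyn}, which are built from the deformed preprojective
algebras of \cite{CBH}. What is new is the treatment of arbitrary
filtrations and the obstruction it yields.

The scope of this paper is limited. It settles Question \ref{question},
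but it makes no progress on the larger problems raised by \cite{VdB},
namely the existence of non-commutative crepant resolutions and their
uniqueness up to derived equivalence.

\section{Conventions}
The ground field $k$ is algebraically closed of characteristic zero, and
complete local rings have residue field $k$. Paths are composed from
left to right. Unless we say otherwise modules are right modules, and
ideals in completed path algebras are closed.

Filtrations are decreasing, and those on algebras are multiplicative.
Let $V$ be a finite dimensional filtered vector space. The
\emph{degree} of $0\neq v\in V$ is the largest $n$ with $v\in V_n$. A
basis is \emph{adapted} if each $V_n$ is spanned by a part of it. Every
non-zero vector belongs to an adapted basis. The degrees in an adapted
basis do not depend on the basis. We call them the degrees of $V$ and
we write $|V|$ for their sum.

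Following \cite[\S3]{VdB}, an algebra $G$ which is module-finite over a
commutative noetherian ring $Z$ is \emph{homologically homogeneous} if
for every prime $P$ of $Z$ the ring $G_P$ is a maximal Cohen-Macaulay
$Z_P$-module of global dimension $\dim Z_P$. A \emph{non-commutative
crepant resolution} of a normal Gorenstein domain $R$ is a
homologically homogeneous $R$-algebra $\End_R(M)$ with $M$ reflexive. By
\cite[Lemma 4.2]{VdB} it suffices that $\End_R(M)$ be maximal
Cohen-Macaulay and of finite global dimension.

\section{Background on filtered resolutions}
\label{background}
In \S\ref{background} and \S\ref{numerical}, $A$ is a basic
non-commutative crepant resolution of a three-dimensional complete
local ring $R$. We assume that the quiver of $A$ is connected and that
it has as many arrows $i\r j$ as $j\r i$. Put $J=\rad A$ and let $e_i$
be the vertex idempotents. The simple right and left modules are
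denoted by $S_i$ and $S_i^\circ$. Since $\Ext^m_A(-,A)=\Ext^m_R(-,R)$
(see the proof of \cite[Lemma 4.2]{VdB}) we have
\begin{equation}
\label{cy}
\Ext^3_A(S_i,A)\cong S^\circ_i,\qquad \Ext^m_A(S_i,A)=0\quad
\text{for $m\neq 3$.}
\end{equation}

We \emph{assume} in these two sections that $A$ has a separated
filtration $(A_n)_n$ with $A_0=A$, $A_1=J$, for which $G=\gr A$ is
homologically homogeneous.

As $J^n\subset A_n$, the ideals $A_n$ are open in the linearly compact
algebra $A$. Their intersection is zero, so the filtration is complete.
We use freely that a complex of completely filtered modules is strictly
exact wherever its associated graded complex is exact, and that graded
projective resolutions lift to filtered ones.

\begin{lemma}
\label{resolution}
Each $S_i$ has a filtered projective resolution
\[
0\r P^i_3\r P^i_2\r P^i_1\r P^i_0\r S_i\r 0
\]
whose associated graded is the minimal resolution of $S_i$ over $G$.
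Here $P^i_3$ is $e_iA$ with its generator placed in some degree
$\ell_i$. Up to a shift by $\ell_i$, the complex $\Hom_A(P^i,A)$ is a
filtered resolution of $S_i^\circ$ of the same kind.
\end{lemma}
\begin{proof}
The ring $G$ is noetherian. Localize it at the maximal ideal of $Z$
which annihilates $S_i$, and let $n$ be the dimension there. For a
module $N$ of finite length over this localization we have
$\Ext^m(N,G)=0$ for $m<n$, by the Cohen-Macaulay property, and for
$m>n$, since the global dimension is $n$. The same holds for left
modules. So $\Ext^n(-,G)$ is an exact duality on modules of finite
length, and $\Ext^n_G(S_i,G)$ is simple.

It follows that the minimal graded resolution of $S_i$ has length $n$
and that its dual is the minimal resolution of a shifted simple left
module. Lift it to a filtered resolution $P^i$. Then $\Hom_A(P^i,A)$
has cohomology only in degree $n$, and this cohomology is a simple
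module at the same vertex. Now \eqref{cy} shows that $n=3$ and that the
vertex is $i$.
\end{proof}

Put $T(i,j)=P^i\otimes_AS_j^\circ$. This is a filtered complex of
finite dimensional vector spaces. It computes $\Tor^A(S_i,S_j^\circ)$,
and the differential of $\gr T(i,j)$ is zero. We give
\[
V_{ij}=\Tor_1^A(S_i,S^\circ_j)=e_i(J/J^2)e_j,\qquad
N_{ij}=\Tor^A_2(S_i,S_j^\circ)
\]
the induced filtrations.

\begin{lemma}
\label{duality}
All $\ell_i$ are equal to one number $\ell$. The degrees of $N_{ij}$
are the numbers $\ell-d$, where $d$ runs through the degrees of
$V_{ji}$.
\end{lemma}
\begin{proof}
Let $P'$ be the resolution of $S_i^\circ$ in Lemma \ref{resolution}.
The two maps
\[
T(j,i)\longleftarrow P^j\otimes_AP'\longrightarrow S_j\otimes_AP'
\]
are quasi-isomorphisms on associated graded complexes, and hence on
each step of the filtrations. The complex on the right is the $k$-dual
of $T(i,j)$, with homological degree $m$ replaced by $3-m$ and
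filtration degree $d$ replaced by $\ell_i-d$. This gives the second
statement with $\ell_i$ in place of $\ell$.

If we exchange $i$ and $j$ and compare, we find that the degrees of $\gr
T(i,j)$ are invariant under translation by $\ell_i-\ell_j$. So
$\ell_i=\ell_j$ when there is an arrow $i\r j$, and the quiver is
connected.
\end{proof}

We need $T(i,j)$ in terms of generators and relations. Choose minimal
homogeneous generators of $G$, compatible with the idempotents, and
lift them to $A$. They are the arrows of a quiver $\tilde Q$, and each
has a positive \emph{weight}, namely its degree in $G$. Let $F$ be the
completed path algebra of $\tilde Q$, filtered by weight, and let
$\mfr\subset F$ be the arrow ideal. The map $\gr F\r G$ is surjective.
Hence $F\r A$ maps the elements of weight $\ge n$ onto $A_n$, and for
its kernel $I$ we have $G=\gr F/\gr I$. Lift minimal homogeneous
generators of $\gr I$ to elements of $I$. We call these the
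\emph{relations}. They generate $I$.

We may take $P^i_1$ and $P^i_2$ to be the projective modules on the
arrows and on the relations starting at $i$, with the differential
sending a relation $\sum_g gf_g$ to $\sum_g g\otimes f_g$. Then
$T_1(i,j)$ and $T_2(i,j)$ are the spans of the arrows and of the
relations from $i$ to $j$, filtered by weight. The differential
\[
D:T_2(i,j)\r T_1(i,j)
\]
takes the linear part of a relation. The spaces $T_0(i,j)$ and
$T_3(i,j)$ have dimension $\delta_{ij}$, and by \eqref{cy} so do
$\Tor_0$ and $\Tor_3$. So the other differentials vanish and
\[
V_{ij}=\coker D,\qquad N_{ij}=\ker D.
\]
The second identification is the usual one: $\Tor_2$ is
$(I\cap\mfr^2)/(\mfr I+I\mfr)$, compatibly with changes of
presentation.

As for any map of filtered vector spaces, there are adapted bases of
$T_2(i,j)$ and $T_1(i,j)$ such that $D$ maps certain basis vectors
$\rho_\kappa$ to distinct basis vectors $g_\kappa$ and kills the others.
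After a linear substitution we may assume that these bases consist of
our relations and arrows. We call the $g_\kappa$ \emph{redundant} and
the other arrows \emph{essential}. The essential arrows give an adapted
basis of $V_{ij}$, and the relations other than the $\rho_\kappa$ form
an adapted basis of $N_{ij}$. Since $\gr D=0$, the numbers
\[
\epsilon_\kappa=\deg g_\kappa-\deg\rho_\kappa
\]
are positive. Let $E_{ij}\ge 0$ be the sum of the $\epsilon_\kappa$
over the redundant arrows from $i$ to $j$.

\section{A numerical condition}
\label{numerical}
We keep the assumptions and the notation of \S\ref{background}.
\begin{proposition}
\label{null}
Let $\Phi$ be the matrix with entries
\[
\Phi_{ij}=|N_{ij}|-|V_{ij}|-E_{ij}-\ell\delta_{ij}.
\]
There is a non-zero vector $\beta$ with non-negative real entries such
that $\Phi\beta=0$.
\end{proposition}
\begin{proof}
Let $H(u)$ be the matrix whose entries are the Hilbert series of the
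$e_iGe_j$. Let $C(u)$ be the matrix whose entries are the graded Euler
characteristics of the $\gr T(i,j)$. The minimal resolutions of the
simple $G$-modules give $C(u)H(u)=1$, so $H$ is rational. It converges
for $|u|<1$, because $\dim A/A_n\le \dim A/J^n$ grows polynomially.

By Lemma \ref{duality} and the symmetry of the quiver we have $\dim
N_{ij}=\dim V_{ij}$. Hence $C(1)=0$. The space $T_0$ sits in degree $0$
and $T_3$ sits in degree $\ell$, so
\[
C'(1)_{ij}=|T_2(i,j)|-|T_1(i,j)|-\ell\delta_{ij}=\Phi_{ij}.
\]

Let $d$ be the largest weight of an arrow of $\tilde Q$. Then
$A_{nd}\subset J^n$. Since $A$ is finite and faithful over the
three-dimensional ring $R$, it follows that $\dim A/A_n$ grows at least
like $n^3$. The coefficients of $H$ are non-negative. So a pole of order
at most one at $u=1$ would give $\dim A/A_n=O(n)$, and the order $m$ of
the pole is therefore at least two. The matrix
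\[
H_0=\lim_{u\r 1^-}(1-u)^mH(u)
\]
is non-zero and has non-negative entries. Multiplying $C(u)H(u)=1$ by
$(1-u)^{m-1}$ and letting $u\r 1^-$ gives $\Phi H_0=0$. We take for
$\beta$ a non-zero column of $H_0$.
\end{proof}

\section{Resolutions with two simple modules}
\label{obstruction}
Let $Q$ be the quiver with vertices $0,1$, arrows $a:0\r 1$ and
$b:1\r 0$, and two loops $v,w$ at $1$. If $Q$ is the quiver of $A$ then
by \eqref{cy} a minimal presentation of $A$ has four relations: one
from $0$ to $1$, one from $1$ to $0$, and two from $1$ to $1$.
\begin{theorem}
\label{criterion}
Let $A$ be a basic non-commutative crepant resolution of a
three-dimensional complete local ring, with quiver $Q$. Assume that the
minimal relations $r_1,r_2$ from $1$ to $1$ can be chosen so that
\begin{enumerate}
\item $r_1\equiv v^2+c_1ba$ and $r_2\equiv c_2ba$ modulo paths of length
  $\ge 3$, where $c_1,c_2\in k$ are not both zero;
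\item the coefficient of $w^3$ in $r_2$ is not zero.
\end{enumerate}
Then $A$ has no separated filtration with $A_0=A$, $A_1=\rad A$ and
$\gr A$ homologically homogeneous.
\end{theorem}
The rest of this section is devoted to the proof. We assume that there
is such a filtration and we use the notation of \S\ref{background}. It
is convenient to multiply all degrees by $2/\ell$, so that $\ell=2$.

Complete $v$ to an adapted basis of $V_{11}$. Let $X$ be the degree of
$v$ and let $Y$ be the degree of the other basis vector. Every vector
of $V_{11}$ outside $kv$ then has degree at most $Y$. Similarly, let
$r_1+cr_2,\,r_2$ be an adapted basis of $N_{11}$, with degrees
$B_1,B_2$. All these degrees are positive. By Lemma \ref{duality}
\begin{equation}
\label{match}
\{B_1,B_2\}=\{2-X,2-Y\}.
\end{equation}
Put $m=\max(X,Y)$ and $E=E_{11}$. Then $0<m<2$.

Fix a homomorphism $\iota:\widehat{kQ}\r F$ which commutes with the
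maps to $A$. A minimal relation $r$ corresponds to the element
$\rho\in\ker D$ with $\rho\equiv\iota(r)$ modulo $\mfr I+I\mfr$.

\begin{lemma}
\label{quadratic}
We have $B_1\le 2X$ and $\deg a+\deg b\ge 2-m$.
\end{lemma}
\begin{proof}
For $\rho\in I\cap\mfr^2$ let $q(\rho)$ be the image of the quadratic
part of $\rho$ in $J/J^2\otimes J/J^2$. The map $q$ does not decrease
degrees and it kills $\mfr I+I\mfr$. So for a minimal relation $r$ the
quadratic part of $r$ has degree at least $\deg r$. The quadratic part
of $r_1+cr_2$ has component $v\otimes v$ in $V_{11}\otimes V_{11}$,
which gives $B_1\le 2X$. At least one of $r_1+cr_2$ and $r_2$ contains
$ba$, which gives $\deg a+\deg b\ge\min(B_1,B_2)=2-m$.
\end{proof}

The corresponding statement for the cubic term is weaker. The reason is
that a cubic term may arise from quadratic ones by elimination of a
redundant arrow.
\begin{lemma}
\label{cubic}
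We have $B_2\le 3Y+E$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the linear form on $J/J^2$ with $\varphi(w)=1$ which
vanishes on $v,a,b$. We define a homomorphism $\theta:F\r k[u]/(u^4)$ as
follows. It sends $e_1$ to $1$, and it kills $e_0$ and all arrows which
are not loops at $1$. On the loops at $1$ we put
\[
\theta(g)=\varphi(g)u\quad\text{for $g$ essential},\qquad
\theta(g_\kappa)=-(\varphi\otimes\varphi)(q_\kappa)\,u^2,
\]
where $q_\kappa$ is the image of the quadratic part of $\rho_\kappa$ in
$J/J^2\otimes J/J^2$.

By construction $\theta(\rho_\kappa)\in(u^3)$. For $\rho\in N_{11}$ we
also have $\theta(\rho)\in(u^3)$, because $q(\rho)$ is a linear
combination of $v\otimes v$ and $b\otimes a$. The remaining relations
are mapped to zero. Thus $\theta(I)\subset(u^3)$, and $\theta$ kills
$\mfr I+I\mfr$.

The composition $\theta\iota$ kills $a$ and $b$, and it maps $v$ into
$(u^2)$ and $w$ into $u+(u^2)$. So the hypotheses of Theorem
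\ref{criterion} give $\theta\iota(r_2)\neq 0$. Let $\rho\in N_{11}$
correspond to $r_2$. Then $\theta(\rho)\neq0$, and all paths in $\rho$
have length at least two and weight at least $B_2$. One of these paths
is not killed by $\theta$. It is either a product of at most three
essential loops, or a product of one essential loop and one redundant
loop $g_\kappa$.

An essential loop which is not killed by $\theta$ has weight at most
$Y$. If $\theta(g_\kappa)\neq 0$ then $\rho_\kappa$ contains a product
of two such loops. In that case $\deg\rho_\kappa\le 2Y$ and $\deg
g_\kappa\le 2Y+\epsilon_\kappa\le 2Y+E$. In both cases our path has
weight at most $3Y+E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
We estimate the matrix $\Phi$ of Proposition \ref{null}. There are no
loops at $0$ in $Q$, so $\Phi_{00}\le -2$. By Lemmas \ref{duality} and
\ref{quadratic} both $\Phi_{01}$ and $\Phi_{10}$ are at most $2-\deg
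a-\deg b\le m$. Finally \eqref{match} gives
\[
\Phi_{11}=-\sigma,\qquad\text{where }\sigma=2X+2Y+E-2.
\]
So for a vector $\beta$ with non-negative entries we have
\[
\beta^t\Phi\beta\le -2\beta_0^2+2m\beta_0\beta_1-\sigma\beta_1^2 .
\]
We will show that $m^2<2\sigma$. The form on the right is then negative
definite, which contradicts Proposition \ref{null}. By \eqref{match}
there are two cases.

Assume first that $B_1=2-X$ and $B_2=2-Y$. Lemmas \ref{quadratic} and
\ref{cubic} give $X\ge 2/3$ and $4Y+E\ge2$. In particular $2Y+E\ge 1$.
Whether $m=X$ or $m=Y$, we obtain $\sigma\ge 2m-1$. The concave
function $2(2m-1)-m^2$ is positive at $m=2/3$ and at $m=2$, and we have
$2/3\le m<2$. So $m^2<2\sigma$.

Assume now that $B_1=2-Y$ and $B_2=2-X$. The same lemmas give
\[
2X+Y\ge 2,\qquad X+3Y+E\ge 2.
\]
If $m=Y$ then the first inequality yields $\sigma\ge m$, and $m^2<2m$.
Otherwise $m=X>Y$, and the first inequality yields $m>2/3$. The second
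one yields $2Y+E\ge\frac23(2-m)$, so that $\sigma\ge\frac13(4m-2)$.
Hence
\[
2\sigma-m^2\ge (m-\tfrac23)(2-m)>0. \qedhere
\]
\end{proof}

\begin{remark}
The argument does need hypothesis (2). The potential
$\frac13v^3-avb+vw^3$ is homogeneous of degree $2$ for $\deg v=2/3$,
$\deg w=4/9$ and $\deg a=\deg b=2/3$. These degrees give
\[
\Phi=\begin{pmatrix}-2&2/3\\ 2/3&-2/9\end{pmatrix},
\]
which has the null vector $(1,3)$.
\end{remark}

\section{Deformations of Kleinian singularities of type $E$}
\label{examples}
Let $(p,q,r)$ be one of $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, and let
$\nu\in k$. Let $\tau\in\zeta k[[\zeta]]$ be the power series with
\[
\zeta=(r\nu\tau(\zeta))^{r-1}-\tau(\zeta),
\]
and let $f\in\zeta^2k[[\zeta]]$ be defined by $f'=r\nu\tau$. Take the
quiver with arrows $a:0\r 1$ and $b:1\r 0$ and with four loops
$x,y,z,t_1$ at $1$. In this section $A$ is the completed Jacobi algebra
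of the potential
\[
W=\frac{x^r}{r}+\frac{y^{p+1}}{p+1}+\frac{z^{q+1}}{q+1}-axb
-t_1(x+y+z)+\frac{\nu}{2}t_1^2+f(ab).
\]
If we put $t_0=\tau(ab)$ then the relations of $A$ are
\begin{equation}
\label{relations}
\begin{gathered}
x^{r-1}-ba=y^p=z^q=t_1,\qquad x+y+z=\nu t_1,\\
ax=r\nu t_0a,\qquad xb=r\nu bt_0.
\end{gathered}
\end{equation}
They show that $t_1$ commutes with $y$ and $z$, and hence with $x$.
They also give $at_1=((r\nu t_0)^{r-1}-ab)a=t_0a$, and likewise
$t_1b=bt_0$. So $t=t_0+t_1$ is central. The quotient $A/tA$ is the
completion of the graded algebra $\Gamma$ with generators $a,b,x,y,z$
and relations
\[
x+y+z=0,\qquad y^p=z^q=0,\qquad x^{r-1}=ba,\qquad ax=xb=ab=0.
\]
Our aim is the following result.
\begin{proposition}
\label{exists}
The ring $R=e_0Ae_0$ is a three-dimensional commutative complete local
ring, and $R/t_0R$ is a Kleinian singularity of type $E_6$, $E_7$, $E_8$
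respectively. The algebra $A$ is a non-commutative crepant resolution
of $R$. If $\nu\neq 0$ then $R$ has an isolated terminal singularity.
\end{proposition}

\subsection{Deformed preprojective algebras}
Consider the star with central vertex $1$ and three arms of $p-1$,
$q-1$ and $r-1$ vertices. It is the extended Dynkin diagram of type
$E_6$, $E_7$ or $E_8$. The end of the last arm is an extending vertex,
and we call it $0$. Put $e=e_0+e_1$.

On an arm with $n-1$ vertices let $\alpha_1,\ldots,\alpha_{n-1}$ be the
outward arrows, let $\alpha_j^\ast$ be their reverses, and put
$\alpha_n=0$. Attach scalars $\xi_1,\ldots,\xi_n$ to the arm. Write
$y$, $z$, $x$ for the elements $\alpha_1\alpha_1^\ast+\xi_1$ of the
three arms. For a further scalar $c$, the relations
\begin{equation}
\label{preprojective}
\alpha_j^\ast\alpha_j-\alpha_{j+1}\alpha_{j+1}^\ast=\xi_{j+1}-\xi_j,
\qquad x+y+z=c
\end{equation}
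define a deformed preprojective algebra $\Pi^\lambda$. Its weight
$\lambda$ equals $\xi_j-\xi_{j+1}$ at the $j$'th vertex of an arm and
$c-\sum_{\text{arms}}\xi_1$ at the center. For the minimal imaginary
root $\delta$ we find
\begin{equation}
\label{trace}
\lambda\cdot\delta=rc-\sum_{\text{arms}}\frac rn(\xi_1+\cdots+\xi_n).
\end{equation}
On the last arm put $b=\alpha_1\cdots\alpha_{r-1}$ and
$a=\alpha^\ast_{r-1}\cdots\alpha^\ast_1$. Induction along the arms shows
that $y$ and $z$ are killed by the polynomials which have the $\xi_j$
of their arms as roots, and that on the last arm
\begin{equation}
\label{arm}
ba=\prod_{j<r}(x-\xi_j),\quad ax=\xi_ra,\quad xb=\xi_rb,\quad
ab=\prod_{j<r}(\xi_r-\xi_j).
\end{equation}

We use the following results of \cite{CBH}, where $\Pi=\Pi^0$.
\begin{enumerate}
\item For the filtration by path length we have $\gr\Pi^\lambda=\Pi$.
  So the $\Pi^\lambda$ form a graded family which is free over the
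  coordinate ring of the space of weights.
\item $\Pi$ is Morita equivalent to the skew group algebra of the
  corresponding Kleinian group. In particular $e_0\Pi e_0$ is the
  Kleinian singularity, and $e\Pi e$ is the endomorphism ring of the
  reflexive $e_0\Pi e_0$-module $e\Pi e_0$.
\item If $\lambda\cdot\delta=0$ then $e_0\Pi^\lambda e_0$ is
  commutative. It is smooth if in addition $\lambda\cdot\gamma\neq0$
  for all roots $\gamma$ of the Dynkin diagram obtained by deleting $0$.
\end{enumerate}
The next lemma is a special case of the presentations in
\cite{Karmazyn}. We include a proof.
\begin{lemma}
\label{presentation}
The natural map $\Gamma\r e\Pi e$ is an isomorphism.
\end{lemma}
\begin{proof}
Consider a path which starts and ends in $\{0,1\}$ and avoids these
vertices in between. By the relations along the arms it is equal to
zero, to a power of $x$, $y$ or $z$, or to $x^jb$ or $ax^j$ for some
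$j\ge0$. So the map is surjective.

For injectivity it is enough to show that every $\Gamma$-module
$U=U_0\oplus U_1$ extends to a $\Pi$-module. On the arm of $y$ we put
$U_1y^j$ at the $j$'th vertex, and we let $\alpha_j$ act by $y$ and
$\alpha^\ast_j$ by the inclusion. The arm of $z$ is treated in the same
way. On the last arm we put
\[
\{(u_1x^j+u_0a,\;u_1b)\mid u_1\in U_1,\ u_0\in U_0\}\subset U_1\oplus U_0
\]
at the $j$'th vertex for $1\le j\le r-2$. The arrows act by
\begin{align*}
\alpha_1&:u\mapsto(ux,ub),&\alpha_1^\ast&:(u,u')\mapsto u,\\
\alpha_j&:(u,u')\mapsto(ux,u'),&\alpha_j^\ast&:(u,u')\mapsto(u,0)
&&(1<j<r-1),\\
\alpha_{r-1}&:(u,u')\mapsto u',&\alpha^\ast_{r-1}&:u'\mapsto(u'a,0).
\end{align*}
The relations of $\Gamma$ show that these maps are well defined. They
also show that at the $j$'th vertex, for $j\le r-2$, both
$\alpha_j^\ast\alpha_j$ and $\alpha_{j+1}\alpha^\ast_{j+1}$ act by
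$(u,u')\mapsto(ux,0)$. The element $\alpha^\ast_{r-1}\alpha_{r-1}$ acts
by zero. So we have a $\Pi$-module, and $a,b,x,y,z$ act on it as they do
on $U$.
\end{proof}

\subsection{Proof of Proposition \ref{exists}}
Let $s$ be a variable and put $t=s^{60}$. On the first two arms we take
for the $\xi_j$ the $p$'th, respectively the $q$'th, roots of $t$. On
the last arm we take for $\xi_1,\ldots,\xi_{r-1}$ the $(r-1)$'th roots
of $t$, and we put $\xi_r=r\nu t$. Finally we put $c=\nu t$. This
defines a weight $\lambda(s)$ with entries in $k[s]$, and
$\lambda(s)\cdot\delta=0$ by \eqref{trace}.

Let $B$ be the completion of $e\Pi^{\lambda(s)}e$ with respect to the
arrows and $s$. By (1) it has no $s$-torsion, and $B/sB$ is the
completion of $e\Pi e$. By (3) the ring $e_0Be_0$ is commutative.
Comparing \eqref{preprojective} and \eqref{arm} with \eqref{relations}
we get a homomorphism
\[
A\otimes_{k[[t]]}k[[s]]\r B.
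\]
By Lemma \ref{presentation} it is an isomorphism modulo $s$. Both sides
are $s$-adically complete and $B$ has no $s$-torsion, so it is an
isomorphism. Therefore $t$ is not a zero divisor in $A$, and $R$ is
commutative.

By (2) the ring $R/t_0R$ is the completed Kleinian singularity. So $R$
is a normal three-dimensional hypersurface, and $M=Ae_0$ is a finitely
generated maximal Cohen-Macaulay $R$-module. Consider the maps
\[
A/tA\r\End_R(M)/t\End_R(M)\hookrightarrow\End_{R/t_0R}(M/tM).
\]
Their composition is an isomorphism by (2). Hence the first map is an
isomorphism, and it follows as above that $A=\End_R(M)$. Since $A/tA$
has depth two, $A$ is maximal Cohen-Macaulay.

To bound the global dimension we use the usual self-dual complex
attached to a potential (see \cite{Bocklandt}). For a vertex $i$ it is
\[
0\r e_iA\r\bigoplus_{g:j\r i}e_jA\r\bigoplus_{g:i\r j}e_jA\r e_iA\r
S_i\r 0,
\]
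where the second map is given by the second derivatives of $W$. Its
last three projective terms come from the presentation of $A$, so they
form the beginning of a resolution of $S_i$. The $A$-dual of its
projective part is the analogous complex for $S_i^\circ$. Hence the
homology at the first two terms is $\Hom_A(S^\circ_i,A)$ and
$\Ext^1_A(S^\circ_i,A)$. Both vanish since $A$ has depth three. So the
simple modules have finite projective dimension, and $A$ is a
non-commutative crepant resolution of $R$.

Assume finally that $\nu\neq0$, and let $\gamma$ be a root of the
Dynkin diagram. If $\gamma_1=0$ then $\gamma$ is supported on one arm,
and $\lambda(s)\cdot\gamma$ is the difference of two distinct roots of
$t$. If $\gamma_1\neq0$ then $\lambda(s)\cdot\gamma$ is $\gamma_1\nu
s^{60}$ plus terms of lower degree in $s$. In both cases it is not
zero. By (3) the flat family $e_0\Pi^{\lambda(s)}e_0$ is smooth over a
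non-empty open subset of the $s$-line. Its completion at the origin is
$R\otimes_{k[[t]]}k[[s]]$, so $R[t_0^{-1}]$ is regular. Since $R/t_0R$
is Kleinian, $R$ has an isolated compound Du Val singularity. Such a
singularity is terminal \cite{Reid}.\qed

\subsection{Proof of the main theorem}
In \eqref{relations} we may eliminate $t_1=y^p$ and $z=\nu y^p-x-y$.
This leaves the generators $a,b,x,y$ and four relations without linear
terms. So the quiver of $A$ is $Q$, and the four relations are minimal.
The two relations from $1$ to $1$ may be taken to be
\[
y^p-z^q\qquad\text{and}\qquad x^{r-1}-ba-z^q,
\]
where $z\equiv-x-y$ modulo paths of length $\ge2$. The following table
shows that the hypotheses of Theorem \ref{criterion} hold.
\[
\begin{array}{c|c|c|c|c|c}
(p,q,r)&v&w&r_1&r_2&\text{coefficient of $w^3$ in $r_2$}\\ \hline
(3,3,3)&x&y&x^2-ba-z^3&y^3-z^3&2\\
(2,4,4)&y&x&y^2-z^4&x^3-ba-z^4&1\\
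(2,3,6)&y&x&y^2-z^3&x^5-ba-z^3&1
\end{array}
\]
Theorem \ref{main} now follows from Proposition \ref{exists} with
$\nu\neq0$. Example \ref{simple} is the case $(p,q,r)=(3,3,3)$,
$\nu=0$.\qed

\begin{remark}
By \cite[Theorem 6.6.3]{VdB} the rings $R$ in Theorem \ref{main} also
have commutative crepant resolutions. So the counterexamples already
occur for threefold flops.
\end{remark}
\begin{remark}
The argument is specific to dimension three, where there is only one
differential $D$ and every redundant arrow lowers the entries of
$\Phi$. In higher dimension there are several differentials, and they
contribute with opposite signs. We do not know the answer to Question
\ref{question} for $A[[u]]$ with $A$ as in Theorem \ref{main}.
\end{remark}

\end{document}
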